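\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Yfin}{Y^{\mathrm{fin}}}
\newcommand{\YDr}{Y^{\mathrm{Dr}}}
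\newcommand{\Yrtt}{Y^{\mathrm{rtt}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Yangians of basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give uniform $J$-, finite, and Drinfeld realizations of the Yangian of every basic Lie superalgebra of rank at least two, for every Dynkin diagram. We prove that they define the same Hopf superalgebra and that it satisfies the PBW theorem. This extends the orthosymplectic theorem of Frassek and Tsymbaliuk to all types, including $F(4)$ and $G(3)$, and shows that their ``additional'' relations are redundant. For $\fosp(1|2)$, a pair of cubic relations has to be added instead.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

Drinfeld described the Yangian of a simple Lie algebra $\fg$ in two ways. The \emph{$J$-realization} of~\cite{d1} makes the coproduct explicit and involves no choice of a Borel subalgebra. The \emph{current (or Drinfeld) realization} of~\cite{d2} is adapted to highest weight theory. Levendorskii~\cite{l} reduced the latter to a finite presentation, which was refined in~\cite{gnw}, and a full proof that the two realizations agree is given in~\cite{grw1}. In classical types there is also the \emph{RTT realization}, which was matched with the current one in~\cite{bk,jlm}.

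For Lie superalgebras, the theory has been built one family at a time. The RTT Yangians of $\gl(m|n)$ and $\fosp(N|2m)$ are due to~\cite{n} and~\cite{aacfr}. Drinfeld realizations were found in~\cite{g,p,t} for type $A$, and in~\cite{acfr,m,mr} for the distinguished orthosymplectic diagrams. Frassek and Tsymbaliuk~\cite{ft} then treated all orthosymplectic diagrams. Their presentation is infinite, and it contains ``additional'' relations when the diagram has a black vertex. They also point out that no uniform $J$- or Drinfeld realization of super Yangians is available. Finite presentations and coproducts for current-type algebras of types $A(m,n)$ and $B(m,n)$ are the subject of~\cite{ms,ma}. For $D(2,1;\lambda)$, Lin and Zhang~\cite{lz} obtained a Drinfeld presentation, a PBW basis, a finite presentation and a coproduct, leaving the passage between the two Dynkin diagrams as a conjecture. We know of no such results for $F(4)$ or $G(3)$.

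\medskip
The purpose of this note is to supply the uniform theory. Let $\fg$ be any basic Lie superalgebra of rank at least two, with any system of simple roots. We define three superalgebras $Y(\fg)$, $\Yfin(\fg)$ and $\YDr(\fg)$, by $J$-type relations, by finitely many relations, and by current relations, respectively. Our main result (Theorems~\ref{thm:fin} and~\ref{thm:main}) is that
\[
  \YDr(\fg)\simeq \Yfin(\fg)\simeq Y(\fg)\,,\qquad \gr Y(\fg)\simeq U(\fg[z])\,,
\]
with a small change in the last formula for $\gl(n|n)$. As $Y(\fg)$ is a Hopf superalgebra defined without reference to simple roots, all Dynkin diagrams of $\fg$ give the same Hopf superalgebra.

For $\fg=\fosp(N|2m)$, this is the RTT Yangian (Proposition~\ref{prop:rtt}). The presentation of~\cite{ft} can therefore be cut down to its relations of loop degree $\leq 1$ together with the commutativity of the Cartan generators of degree one. In particular, the additional relations follow from the others (Corollary~\ref{cor:ft}). The assumption on the rank is needed. For $\fosp(1|2)$ the same current relations are insufficient, so the isomorphism stated in~\cite[\S6.2]{ft} requires a correction in this one case (Proposition~\ref{prop:osp12}).

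Our proofs use no Gauss decomposition, which is why they apply to the exceptional types. Several ingredients come from the non-super theory. The $J$-relations and the module $\fg\oplus\BC$ are Drinfeld's~\cite{d1}. The finite presentation, the elements $v(h)$, and the use of a neighboring vertex follow~\cite{l,gnw,grw1}. A reduction of the $J$-relations for simple Lie algebras appears in~\cite{gwx}. Proving PBW by tensor powers of a faithful module is the method of~\cite{grw1,grw2}. What the super case needs in addition is a substitute for complete reducibility, for Casimir eigenvalue arguments, and for the Weyl group orbits of simple roots. This is provided by Proposition~\ref{prop:classical} and Lemma~\ref{lem:module}. We do not construct RTT realizations in the exceptional types.

\subsection{Outline}
\

\noindent
$\bullet$ In Section~\ref{sec:Lie}, we fix notation and find a finite presentation of the current superalgebra.

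\noindent
$\bullet$ In Section~\ref{sec:J}, we define $Y(\fg)$, construct its coproduct, prove the PBW theorem and the finite presentation, and compare $Y(\fg)$ with the orthosymplectic RTT Yangian.

\noindent
$\bullet$ In Section~\ref{sec:Dr}, we define $\YDr(\fg)$, prove the main theorem, and apply it to the presentation of~\cite{ft}.

\noindent
$\bullet$ In Appendix~\ref{sec:app}, we treat $\fosp(1|2)$.

\section{Basic Lie superalgebras}\label{sec:Lie}

\subsection{Setup and notations}

We work over $\BC$. Tensor products, flips, symmetric and exterior powers follow the Koszul sign rule. We write $[a,b]=ab-(-1)^{|a||b|}ba$ and $\{a,b\}=ab+(-1)^{|a||b|}ba$.

By a \emph{basic} Lie superalgebra $\fg$ we mean a finite-dimensional contragredient one with an indecomposable Cartan matrix. By~\cite{k}, it is a simple Lie algebra or one of
\[
  \ssl(m|n)\ (m\ne n)\,,\quad \gl(n|n)\,,\quad \fosp(N|2m)\,,\quad D(2,1;\lambda)\,,\quad F(4)\,,\quad G(3)\,.
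\]
Fix an even non-degenerate invariant supersymmetric form $(\cdot,\cdot)$ and \emph{any} triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$, with simple roots $\{\alpha_i\}_{i\in I}$. Except in the Appendix, we assume $|I|\geq 2$.

For $\alpha\in\fh^*$ define $h_\alpha\in \fh$ by $(h_\alpha,h)=\alpha(h)$. Put $h_i=h_{\alpha_i}$ and $b_{ij}=(h_i,h_j)$. A vertex $i$ is \emph{white} if $\alpha_i$ is even, \emph{gray} if it is odd with $b_{ii}=0$, and \emph{black} if it is odd with $b_{ii}\neq0$. We write $i\sim j$ if $i\ne j$ and $b_{ij}\ne 0$. We use the following standard facts, see~\cite{k,mu}.
\begin{itemize}
\item[(F1)] Root spaces are one-dimensional, and $[x,y]=(x,y)h_\alpha$ for $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$. The $\alpha_i$ are linearly independent and the graph $(I,\sim)$ is connected. Choose $x_i^\pm\in\fg_{\pm\alpha_i}$ with $(x_i^+,x_i^-)=1$. They generate $\fn^\pm$, and $[x^\pm_i,x^\pm_j]\neq 0$ for $i\sim j$.
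\item[(F2)] An ideal that contains a root space contains $\fg':=[\fg,\fg]$. We have $\fg'=\fg$ unless $\fg=\gl(n|n)$. The $h_i$ form a basis of $\fh\cap\fg'$, and no root vanishes on this space. If $\alpha$ and $2\alpha$ are roots, then $\fg_{2\alpha}=[\fg_\alpha,\fg_\alpha]$.
\item[(F3)] For $i\sim j$, the elements $x_i^\pm,x_j^\pm$ generate a superalgebra of type $A_2$, $B_2$, $G_2$, $\ssl(2|1)$, $\fosp(3|2)$ or $\fosp(1|4)$. In particular, if $i$ is black, then $b_{ij}=-b_{ii}$ and $(\ad x_i^\pm)^3x_j^\pm=0$.
\item[(F4)] There is an automorphism $\theta$ preserving the form, with $\theta|_\fh=-1$, $\theta(x_i^+)=-x_i^-$ and $\theta(x_i^-)=-(-1)^{|\alpha_i|}x_i^+$.
\end{itemize}
The classical limit of our Yangians will be the graded Lie superalgebra
\[
  \fa:=\fg\oplus\fg z\oplus z^2\fg'[z]\,,
\]
which is $\fg[z]$ unless $\fg=\gl(n|n)$.

\subsection{Useful lemma}

\begin{Lem}\label{lem:useful}
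Let $\pi\colon M\to\fg$ be a map of $\fg$-modules. Let $\sigma\colon\fn^+\oplus\fn^-\to M$ be an even $\fh$-equivariant linear map with $\pi\sigma=\mathrm{id}$, such that
\begin{equation}\label{eq:sigma}
  x\cdot\sigma(y)=\sigma([x,y])
\end{equation}
for root vectors $x,y$ of non-proportional roots. Then $\pi$ maps the submodule $N$ generated by the image of $\sigma$ isomorphically onto $\fg'$. The zero weight space of $N$ is spanned by the elements $x_i^+\cdot\sigma(x_i^-)$.
\end{Lem}

\begin{proof}
Fix a root $\alpha$, and let $\fm\neq0$ be the sum of the root spaces of roots not proportional to $\alpha$. The other root spaces and $\fh$ normalize $\fm$, so $\fm+[\fm,\fm]$ is an ideal. By (F2) it contains $\fg_\alpha$. Hence
\begin{equation}\label{eq:split}
  \fg_\alpha=[\fg_{\alpha'},\fg_{\alpha''}]\quad\text{for some roots $\alpha',\alpha''$ not proportional to $\alpha$}\,.
\end{equation}
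Let $y=[y',y'']\in\fg_\alpha$ be decomposed accordingly, and let $x\in\fg_\beta$ with $\beta\ne-\alpha$ proportional to $\alpha$. Then
$x\cdot\sigma(y)=x\cdot y'\cdot\sigma(y'')=[x,y']\cdot\sigma(y'')\pm y'\cdot x\cdot\sigma(y'')$.
The hypothesis applies to each action on the right. Thus \eqref{eq:sigma} holds whenever the sum of the two roots is nonzero.

Set $m_\alpha=x\cdot\sigma(y)$ for $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$ with $(x,y)=1$, so that $\pi(m_\alpha)=h_\alpha$. Suppose $\alpha,\beta$ are non-proportional and $[\fg_\alpha,\fg_\beta]\neq0$. Expanding the action of this bracket on $\sigma(\fg_{-\alpha-\beta})$ shows that $m_{\alpha+\beta}\in\BC m_\alpha+\BC m_\beta$. Applying $\pi$ determines the coefficients:
\begin{equation}\label{eq:additive}
  m_{\alpha+\beta}=m_\alpha+m_\beta\,.
\end{equation}
If $w\in\fg_\gamma$ with $\gamma\ne\alpha$, then $w\cdot m_\alpha=[w,x]\cdot\sigma(y)\pm x\cdot\sigma([w,y])$ lies in $\sigma(\fg_\gamma)$. The case $\gamma=\alpha$ reduces to this one by \eqref{eq:split} and \eqref{eq:additive}. Therefore $N$ is spanned by the image of $\sigma$ and the $m_\alpha$.

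As the $x_i^\pm$ generate $\fn^\pm$, the zero weight space is $\sum_{i,\pm}x_i^\pm\cdot N_{\mp\alpha_i}=\sum_{i,\pm}\BC m_{\pm\alpha_i}$. For $j\sim i$, \eqref{eq:additive} gives $m_{\alpha_j}=m_{\alpha_i+\alpha_j}+m_{-\alpha_i}=m_{\alpha_i}+m_{\alpha_j}+m_{-\alpha_i}$. So the $m_{\alpha_i}$ suffice, and their images $h_i$ are linearly independent.
\end{proof}

\subsection{Finite presentation of the current superalgebra}

\begin{Prop}\label{prop:classical}
(a) Let $L=\bigoplus_{d\geq0}L_d$ be a graded Lie superalgebra generated by $L_0$ and $L_1$. Let $\pi\colon L\to\fa$ be a graded homomorphism that is bijective in degrees $0$ and $1$. If $\pi^{-1}(\fh z)$ is abelian, then $\pi$ is an isomorphism.

\noindent
(b) The kernel $K$ of the bracket $\Lambda^2\fg\to\fg$ is generated by $\Lambda^2\fh$ as a $\fg$-module.

\noindent
(c) The Lie superalgebra $\fa$ is generated by $\fg$ and the elements $t_h=hz$ (linear in $h\in\fh$) and $x_{i,1}^\pm=x_i^\pm z$, with the defining relations
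\begin{equation}\label{eq:classical}
\begin{gathered}
  {[h,t_{h'}]}=[t_h,t_{h'}]=0\,,\qquad [t_h,x_i^\pm]=\pm\alpha_i(h)x_{i,1}^\pm\,,\\
  [x^+_{i,1},x_i^-]=[x_i^+,x^-_{i,1}]=t_{h_i}\,,\qquad [x^\pm_{i,1},x^\pm_j]=[x^\pm_i,x^\pm_{j,1}]\,.
\end{gathered}
\end{equation}
\end{Prop}

\begin{proof}
(a) Let $d\geq2$, and assume that $\pi$ is bijective in degrees $<d$. For $xz^a\in\fa$ with $a<d$, write $x_a$ for its preimage. The space $L_d$ is spanned by the elements $B(x,y):=[x_1,y_{d-1}]$, and $B$ is $\fg$-equivariant.

We first show that $B(h,h')=0$ for Cartan elements $h,h'$. This is assumed for $d=2$, so let $d\geq3$. For a root $\alpha$ and $1\leq a\leq d-1$, put $p_\alpha(a)=[x_a,y_{d-a}]$, where $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$ and $(x,y)=1$. Then $p_{-\alpha}(a)=-p_\alpha(d-a)$. Writing $(h_\alpha)_{d-1}=[x_a,y_{d-1-a}]$, we get
\[
  B(h,h_\alpha)=\alpha(h)c_\alpha\,,\qquad c_\alpha=p_\alpha(a+1)-p_\alpha(a)\quad(1\leq a\leq d-2)\,.
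\]
In particular, $c_\alpha$ does not depend on $a$. Take $\alpha=\alpha_i$, $\beta=\alpha_j$ with $j\sim i$, and $\gamma=-\alpha-\beta$. From $h_\alpha+h_\beta+h_\gamma=0$ we get $c_\alpha=c_\beta=c_\gamma=:c$. The Jacobi identity gives
\[
  p_{\pm\alpha}(1)+p_{\pm\beta}(1)+p_{\pm\gamma}(d-2)=0\,.
\]
Indeed, it gives a linear relation with nonzero coefficients, and applying $\pi$ shows that they are equal. Now add these two relations and use $p_\alpha(a)+p_{-\alpha}(a)=(2a-d)c$, and likewise for $\beta,\gamma$. The result is $-dc=0$. So $B(h,h_i)=0$ for all $i$, as claimed.

Acting on $B(h,h')=0$ by $x\in\fg_\alpha$ gives $\alpha(h)B(x,h')+\alpha(h')B(h,x)=0$. By (F2), there is a linear map $\sigma\colon\fn^+\oplus\fn^-\to L_d$ with $B(h,x)=\alpha(h)\sigma(x)$ and $B(x,h')=-\alpha(h')\sigma(x)$. Acting on $B(h,y)$, $y\in\fg_\beta$, by $x\in\fg_\alpha$ gives
\[
  \beta(h)\,x\cdot\sigma(y)=-\alpha(h)B(x,y)+(\alpha+\beta)(h)\,\sigma([x,y])\,,
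\]
where the last term is absent if $\alpha+\beta$ is not a root. Taking $\alpha(h)=0$ proves \eqref{eq:sigma}. Taking $\alpha(h)\ne0$ shows that the image of $\sigma$ generates $L_d$. By Lemma~\ref{lem:useful}, $\pi$ is bijective in degree $d$.

(b) Take the semidirect product of $\fg$ with the free Lie superalgebra on the adjoint module $\fg z$, and divide by the ideal generated by $[\fh z,\fh z]$. The quotient has degree $2$ component $\Lambda^2\fg/U(\fg)\Lambda^2\fh$, and (a) applies to it.

(c) Let $L$ be defined by \eqref{eq:classical}. By (a), it suffices to show that $\pi\colon L_1\to\fg z$ is bijective. We claim that for every root $\beta$:
\begin{equation}\label{eq:P}
  [t_h,\fg_\beta]=0\quad\text{whenever}\quad\beta(h)=0\,.
\end{equation}
Granting this, define $\sigma$ by $[t_h,y]=\beta(h)\sigma(y)$ for $y\in\fg_\beta$. Applying $\ad t_h$ to $[x,y]$, with $h$ killed by the root of $x$, proves \eqref{eq:sigma}. Then $L_1=N+t_\fh$, and the zero weight space of $N$ is spanned by the $t_{h_i}$. So Lemma~\ref{lem:useful} finishes the proof.

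Before proving \eqref{eq:P}, we lift some reflections to $L_1$. Applying $\ad t_h$ to $[x_i^\pm,x_j^\mp]=0$ gives $[x_i^\pm,x_{j,1}^\mp]=0$ for $i\neq j$. Let $i$ be white or black, and let $\fs$ be the subalgebra generated by $x_i^\pm$. We claim that the span of $t_{h_i}$, $x^\pm_{i,1}$ and $[x_i^\pm,x^\pm_{i,1}]$ is $\fs$-stable.
\begin{itemize}
\item If $i$ is white, the brackets $[x_i^\pm,x^\pm_{i,1}]$ vanish by \eqref{eq:classical}, and the claim follows.
\item If $i$ is black, we need $(\ad x_i^\pm)^2x^\pm_{i,1}=0$. Choose $j\sim i$ and bracket $(\ad x_i^\pm)^3x_j^\pm=0$ with $x^\mp_{j,1}$. This gives $(\ad x_i^\pm)^3t_{h_j}=0$, which is the required identity.
\end{itemize}
Thus $\pi$ maps this span isomorphically onto $\fs z$, while $\fs$ kills $t_h$ for $h\in\ker\alpha_i$. Since $t_\fh$ generates $L_1$, the even part $\ssl_2$ of $\fs$ acts locally finitely on $L_1$. Its Weyl element acts compatibly on $\fg$ and $L_1$, and sends $t_h$ to $t_{s_ih}$, where $s_i$ is the reflection in $\alpha_i$. So \eqref{eq:P} for $\beta$ implies \eqref{eq:P} for $s_i\beta$.

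We prove \eqref{eq:P} for positive $\beta$ by induction on the height; negative roots are treated in the same way. It holds for $\alpha_i$ and $\alpha_i+\alpha_j$ by \eqref{eq:classical}, and it passes from $\beta$ to $2\beta$ by (F2). In each of the six types of (F3), every other positive root is obtained from a lower one by a reflection in a white or black vertex. This settles all roots supported on at most two vertices.

Suppose now that the support of $\beta$ has at least three vertices. Then $\fg_\beta$ is spanned by an element $(\ad x_i^+)^k[x_j^+,y]$ with $k\geq1$, $j\ne i$, and $y$ a positive root vector. So $\fg_\beta=[\fg_\gamma,\fg_{\beta-\gamma}]$ for $\gamma=\alpha_i$. By the Leibniz rule, the same holds for some $\gamma=\alpha_j+a\alpha_i$. By induction, $[t_h,\fg_\beta]=0$ for $h\in\ker\beta\cap\ker\gamma$, for both choices of $\gamma$. As $\beta,\alpha_i,\alpha_j$ are linearly independent, these two subspaces span $\ker\beta$.
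\end{proof}

\section{The $J$-realization}\label{sec:J}

\subsection{Definition and coproduct}

Let $\Omega=\sum_ae_a\otimes e^a$, where $(e^a,e_b)=\delta_{ab}$, be the Casimir tensor. Write $\Omega=\sum_\lambda\Omega_\lambda$ with $\Omega_\lambda\in\fg_\lambda\otimes\fg_{-\lambda}$, where $\fg_0=\fh$. The tensor
\[
  \varphi=[\Omega_{12},\Omega_{23}]=-[\Omega_{12},\Omega_{13}]=-[\Omega_{13},\Omega_{23}]\in\fg^{\otimes3}
\]
is invariant and antisymmetric. We write $x_{(k)}$ for the adjoint action of $x$ on the $k$-th tensor factor, $\sfm$ for multiplication in $U(\fg)$, and $\mathrm{sym}$ for $\sfm$ averaged over all orderings of the factors. Define a map of $\fg$-modules
\[
  \Phi\colon\Lambda^2\fg\to U(\fg)\,,\qquad \Phi(x\wedge y)=-\tfrac1{12}\,\mathrm{sym}\big(x_{(1)}y_{(2)}\varphi\big)\,.
\]

Let $H$ be the superalgebra generated by $U(\fg)$ and elements $J(x)$, with $J$ even and linear in $x\in\fg$, subject to $[x,J(y)]=J([x,y])$. With $\square(a)=a\otimes1+1\otimes a$, the formulas
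\begin{equation}\label{eq:coproduct}
  \Delta(x)=\square(x)\,,\qquad\Delta(J(x))=\square(J(x))+\tfrac12[x\otimes1,\Omega]
\end{equation}
make $H$ a Hopf superalgebra, with $S(J(x))=-J(x)+\frac12\sfm([x\otimes1,\Omega])$. Put $\CR(x\wedge y)=[J(x),J(y)]-\Phi(x\wedge y)$. The \emph{Yangian of $\fg$} is
\[
  Y(\fg):=H\big/\big(\CR(\xi)\ \big|\ \xi\in K\big)\,.
\]
It depends only on $\fg$ and the form. We filter it by $\deg x=0$ and $\deg J(x)=1$.

Let $\Omega^-=\sum_{\alpha>0}\Omega_{-\alpha}\in\fn^-\otimes\fn^+$ and $\mu(x\otimes y)=\frac14\{x,y\}$. For $h\in\fh$, set
\begin{equation}\label{eq:t}
  v(h)=\mu\big(h_{(2)}\Omega^-\big)\,,\qquad t_h=J(h)-v(h)\,.
\end{equation}

\begin{Lem}\label{lem:primitive}
For $h,h'\in\fh$, we have $\Phi(h\wedge h')=-[v(h),v(h')]$. The element $\CR(h\wedge h')$ equals $[t_h,t_{h'}]$ and is primitive in $H$.
\end{Lem}

\begin{proof}
Decompose $\varphi=\sum_\lambda\varphi_\lambda$ over triples of weights $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with sum zero. The number $\varrho(\lambda)=\lambda_1(h)\lambda_2(h')-\lambda_2(h)\lambda_1(h')$ is antisymmetric under permutations of the triple. Hence $\psi=\sum_\lambda\varrho(\lambda)\varphi_\lambda$ is a symmetric tensor, and $\Phi(h\wedge h')=-\frac1{24}\sfm(\psi)$.

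For a root $\alpha$, let $\epsilon(\alpha)=\pm1$ be its sign and $\bar\alpha=\epsilon(\alpha)\alpha$; put $\epsilon(0)=1$ and $\bar0=0$. Then $v(h)=\frac14\sfm(s_h)$ for the symmetric tensor $s_h=\sum_\alpha\bar\alpha(h)\Omega_\alpha$. So the leading term of $[v(h),v(h')]$ in $S^3\fg$ is the image of
\[
  \tfrac14[(s_h)_{12},(s_{h'})_{23}]=\tfrac14\sum_\lambda\bar\lambda_1(h)\bar\lambda_3(h')\varphi_\lambda\,.
\]
In $S^3\fg$ we may replace the coefficient of $\varphi_\lambda$ by its antisymmetrization, which is
\[
  -\tfrac16\varrho(\lambda)(\epsilon_1\epsilon_2+\epsilon_2\epsilon_3+\epsilon_3\epsilon_1)=\tfrac16\varrho(\lambda)\,,\qquad \epsilon_k=\epsilon(\lambda_k)\,.
\]
Here we used that the three signs are not all equal when $\varrho(\lambda)\neq0$. So the leading term is $\frac1{24}\psi$.

Now decompose $U(\fg)=\bigoplus_k\mathrm{sym}(S^k\fg)$. The antipode negates $[v(h),v(h')]$, so the components with $k=0,2$ vanish. The component with $k=1$ lies in $\fh$, and it is fixed by $\theta$ because $\theta(v(h))=v(h)$. So it vanishes too. This proves the first formula. The expression $[J(h),v(h')]$ is symmetric in $h,h'$, because $[J(h),x]=\alpha(h)J(x)$ for $x\in\fg_\alpha$. Hence $\CR(h\wedge h')=[t_h,t_{h'}]$.

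Finally, put $a_h=[h\otimes1,\Omega]$. The expression $[\square(J(h)),a_{h'}]$ is also symmetric in $h,h'$, so
\[
  (\Delta-\square)[J(h),J(h')]=\tfrac14[a_h,a_{h'}]\,.
\]
With $\tau$ denoting flips, we have in $U(\fg)^{\otimes2}$:
\begin{align*}
  [a_h,a_{h'}]&=\tfrac12(1\otimes\sfm)(1+\tau_{23})[(a_h)_{12},(a_{h'})_{13}]+\tfrac12(\sfm\otimes1)(1+\tau_{12})[(a_h)_{13},(a_{h'})_{23}]\\
  &=-\tfrac12(1\otimes\sfm+\sfm\otimes1)\psi\,.
\end{align*}
On the other hand, $(\Delta-\square)\sfm(\psi)=3(1\otimes\sfm+\sfm\otimes1)\psi$. Thus $[J(h),J(h')]+\frac1{24}\sfm(\psi)$ is primitive.
\end{proof}

\begin{Cor}\label{cor:Hopf}
The defining ideal of $Y(\fg)$ is generated by the elements $[t_h,t_{h'}]$. Formulas \eqref{eq:coproduct} make $Y(\fg)$ a Hopf superalgebra.
\end{Cor}

\begin{proof}
The map $\CR$ is $\fg$-equivariant, so Proposition~\ref{prop:classical}(b) gives the first claim. An ideal generated by primitive elements is a Hopf ideal.
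\end{proof}

\subsection{A faithful module}

\begin{Lem}\label{lem:module}
There is a finite-dimensional $Y(\fg)$-module $W$ whose restriction to $\fg$ is faithful and has a trivial direct summand.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:primitive}, $\Phi(h\wedge h')$ acts by zero on every one-dimensional weight space of a $\fg$-module. For $\fg=\gl(n|n)$ we may thus take $W=\BC^{n|n}\oplus\BC$ with $J=0$.

Otherwise the $\alpha_i$ form a basis of $\fh^*$. For $\varkappa\in\BC$, make $W=\fg\oplus\BC$ an $H$-module by
\[
  x\cdot(y\oplus c)=[x,y]\oplus0\,,\qquad J(x)\cdot(y\oplus c)=\varkappa cx\oplus(x,y)\,.
\]
Both $[J(h),J(h')]$ and $\Phi(h\wedge h')$ kill $\BC$ and all root spaces. Identify $\Lambda^2\fh$ with the skew-symmetric operators on $\fh$, by letting $h\wedge h'$ act as $k\mapsto(h',k)h-(h,k)h'$. Then $[J(h),J(h')]$ acts on $\fh$ as $\varkappa\,h\wedge h'$. The element $\Phi(h\wedge h')$ is negated by the antipode, so it acts on $\fh$ as $A(h\wedge h')$ for some $A\in\End\Lambda^2\fh$. It remains to show that $A$ is a scalar, which we then take as $\varkappa$.

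Let $h,h'\in\ker\alpha$ for a root $\alpha$. By equivariance, $\Phi(h\wedge h')$ commutes with $\fg_\alpha$. As it also kills $\fg_\alpha$, it maps $\fh$ into $\ker\alpha$. So $A$ preserves $\Lambda^2\ker\alpha$, and its transpose $A^*$ preserves $\alpha\wedge\fh^*$. It follows that $\alpha\wedge\beta$ is an eigenvector of $A^*$ for any non-proportional roots $\alpha,\beta$.

Let $\varkappa_{ij}=\varkappa_{ji}$ be the eigenvalue on $\alpha_i\wedge\alpha_j$. If $i,j,k$ are distinct and $j\sim k$, then $\alpha_i\wedge(\alpha_j+\alpha_k)$ is an eigenvector as well, so $\varkappa_{ij}=\varkappa_{ik}$. In a connected graph, any two unordered pairs of distinct vertices are linked by such moves. Hence all $\varkappa_{ij}$ are equal.
\end{proof}

\subsection{Finite presentation and PBW theorem}

Let $\Yfin(\fg)$ be the superalgebra generated by $U(\fg)$, even elements $t_h$ (linear in $h\in\fh$), and elements $x^\pm_{i,1}$ of parity $|\alpha_i|$, subject to the following relations for all $h,h'\in\fh$ and $i,j\in I$:
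\begin{gather}
  [h,t_{h'}]=[t_h,t_{h'}]=0\,,\qquad [t_h,x_i^\pm]=\pm\alpha_i(h)\,x^\pm_{i,1}\,,\label{eq:M1}\\
  [x^+_{i,1},x_i^-]=[x_i^+,x^-_{i,1}]=t_{h_i}+\tfrac12h_i^2\,,\label{eq:M2}\\
  [x^\pm_{i,1},x^\pm_j]-[x^\pm_i,x^\pm_{j,1}]=\pm\tfrac12b_{ij}\{x_i^\pm,x_j^\pm\}\,.\label{eq:M3}
\end{gather}
No distinction is made between white, gray and black vertices. We filter $\Yfin(\fg)$ by $\deg\fg=0$ and $\deg t_h=\deg x^\pm_{i,1}=1$.

\begin{Thm}\label{thm:fin}
The identity on $\fg$ and formula \eqref{eq:t} define an isomorphism of filtered superalgebras $\Yfin(\fg)\to Y(\fg)$. Moreover, $xz\mapsto J(x)$ induces an isomorphism $U(\fa)\to\gr Y(\fg)$.
\end{Thm}

\begin{proof}
We first construct the homomorphism. Let a dot denote the diagonal action of $\fg$ on $\fg\otimes\fg$. The invariance of $\Omega$ gives
\[
  x_i^+\cdot\Omega^-=h_i\otimes x_i^+\,,\qquad x_i^-\cdot\Omega^-=-x_i^-\otimes h_i\,.
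\]
Put $w_i^+=(x_i^+)_{(1)}\Omega^-$ and $w_i^-=-(x_i^-)_{(2)}\Omega^-$. The two formulas above imply
\begin{align*}
  x_i^\pm\cdot h_{(2)}\Omega^-&=\pm\alpha_i(h)\,w_i^\pm\,, &
  x_i^+\cdot w_j^+&=[x_i^+,x_j^+]_{(1)}\Omega^--(-1)^{|\alpha_i||\alpha_j|}b_{ij}\,x_j^+\otimes x_i^+\,,\\
  x_i^+\cdot w_i^-&=-(h_i)_{(2)}\Omega^-+h_i\otimes h_i\,, &
  x_i^-\cdot w_j^-&=-[x_i^-,x_j^-]_{(2)}\Omega^-+b_{ij}\,x_i^-\otimes x_j^-\,.
\end{align*}
Set $x^\pm_{i,1}=J(x_i^\pm)+\mu(w_i^\pm)$, and apply the equivariant map $\mu$ to these identities. The upper left one, together with Corollary~\ref{cor:Hopf}, gives \eqref{eq:M1}. The lower left one gives the second equality in \eqref{eq:M2}; the first equality follows by applying $\ad t_h$ to $[x_i^+,x_i^-]=h_i$. The two on the right show that $[x_i^\pm,x^\pm_{j,1}]\pm\frac14b_{ij}\{x_i^\pm,x_j^\pm\}$ is a fixed linear function of $[x_i^\pm,x_j^\pm]$, and \eqref{eq:M3} follows by exchanging $i$ and $j$.

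The leading terms of \eqref{eq:M1}--\eqref{eq:M3} are the relations \eqref{eq:classical}. Also, $J(\fh)$ generates $J(\fg)$ under $\ad\fg$. So Proposition~\ref{prop:classical}(c) gives surjections
\[
  U(\fa)\longrightarrow\gr\Yfin(\fg)\longrightarrow\gr Y(\fg)\,,
\]
and it suffices to show that their composition is injective.

The substitution $J(x)\mapsto J(x)+ax$, $a\in\BC$, fixes $\CR(h\wedge h')$ and so is an automorphism of $Y(\fg)$. Twist $n$ copies of the module $W$ of Lemma~\ref{lem:module} by these automorphisms, with parameters $z_1,\dots,z_n$. The coproduct then gives a homomorphism
\[
  Y(\fg)\to\End(W)^{\otimes n}[z_1,\dots,z_n]\,,\qquad J(x)\mapsto\textstyle\sum_kz_kx^{(k)}+(\text{terms free of the }z_k)\,.
\]
It is filtered, and the induced map $\mathrm{ev}_n$ on $U(\fa)$ sends $xz^r$ to $\sum_kz_k^rx^{(k)}$. Now $\fg$ embeds in $\End W$, and its image does not contain the identity. Choose an even linear projection $p\colon\End(W)[z]\to\fg[z]$ with $p(1)=0$. If $0\neq u\in U(\fa)$ has PBW degree $n$, then $p^{\otimes n}(\mathrm{ev}_n(u))$ is $n!$ times the leading term of $u$, viewed as a symmetric tensor. Hence $\mathrm{ev}_n(u)\ne0$.
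\end{proof}

\subsection{Relation to the RTT orthosymplectic Yangian}

Let $\fg=\fosp(V)$, with the form $\frac12\mathrm{sTr}(xy)$. Let $\Yrtt(\fg)$ be the RTT Yangian of~\cite{aacfr} and~\cite[\S3.2]{ft}. It is generated by the entries of $T(u)=1+\sum_{r\geq1}T^{(r)}u^{-r}$, which satisfies the RTT relation for $R(u)=1-P/u+Q/(u-\kappa)$ and has central series equal to $1$. Its coproduct is $T(u)\mapsto T(u)\otimes T(u)$. The operator $P-Q$ is the image of $\Omega$ in $\End(V)^{\otimes2}$, and $R(u)$ defines a representation of $\Yrtt(\fg)$ on $V$ that extends the action of $\fg$.

We use the PBW theorem for $\Yrtt(\fg)$, see~\cite{ke} and~\cite[\S3.3]{ft}. It says that $\gr\Yrtt(\fg)\simeq U(\fg[z])$ for the filtration $\deg T^{(r)}=r-1$. We twist the isomorphism of~\cite{ft} by the automorphism $F_{ij}\mapsto-(-1)^{\bar i\bar j+\bar i}F_{ji}$ of $\fg$. Then $T^{(r)}$ has symbol $-\sum_ae_a\otimes e^az^{r-1}$, and $T^{(1)}=-\Omega$.

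\begin{Prop}\label{prop:rtt}
There is an isomorphism of filtered Hopf superalgebras $Y(\fosp(V))\simeq\Yrtt(\fosp(V))$.
\end{Prop}

\begin{proof}
The $u^{-1}$-coefficient of the RTT relation says that $T(v)$ commutes with $\square(\fg)$. Consider $T^{(2)}-\frac12(T^{(1)})^2$, and project its first factor orthogonally from $\End V$ onto $\fg$. Write the result as $-\sum_ae_a\otimes J(e^a)$. Then $J\colon\fg\to\Yrtt(\fg)$ is equivariant, and $J(x)$ has symbol $xz$. If $\End V$ is labelled by $0$, then
\[
  (\Delta-\square)\big(T^{(2)}-\tfrac12(T^{(1)})^2\big)=\tfrac12[\Omega_{01},\Omega_{02}]=-\tfrac12[\Omega_{01},\Omega_{12}]\,.
\]
So \eqref{eq:coproduct} holds, and we get a Hopf map $H\to\Yrtt(\fg)$.

The image $q$ of $\CR(h\wedge h')$ is primitive and has degree $\leq1$. Its symbol in degree $1$ is primitive, so $q\in J(y)+U(\fg)$ for some $y\in\fg$. Applying $\Delta-\Delta^{\mathrm{op}}$ gives $[y\otimes1,\Omega]=0$, that is, $y=0$. Thus $q$ is a primitive element of $U(\fg)$, so $q\in\fg$. But $q=[t_h,t_{h'}]$ acts by zero on $V$, whose weight spaces are one-dimensional. Hence $q=0$. The resulting map $Y(\fg)\to\Yrtt(\fg)$ is an isomorphism on associated graded algebras by Theorem~\ref{thm:fin}.
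\end{proof}

\section{Drinfeld super Yangians}\label{sec:Dr}

\subsection{Definition}

We encode products of generators $x^\pm_{i,r}$, for a fixed vertex $i$, by polynomials. Set
\[
  x_i^\pm\la z_1^{r_1}\cdots z_n^{r_n}\ra=x^\pm_{i,r_1}\cdots x^\pm_{i,r_n}
\]
and extend linearly in each fixed number $n$ of variables. We write $z$ for $z_1$ when $n=1$. Rational functions are expanded in $u^{-1}$. Define
\[
  G_{ij}(w)=\frac{w+b_{ij}/2}{w-b_{ij}/2}\quad\text{unless $i=j$ is black}\,,\qquad
  G_{ii}(w)=\frac{(w+b_{ii})(w-b_{ii}/2)}{(w-b_{ii})(w+b_{ii}/2)}\quad\text{if $i$ is black}\,.
\]
Let $\zeta_i(w)$ be $w-b_{ii}/2$ for white $i$, $1$ for gray $i$, and $(w-b_{ii})(w+b_{ii}/2)$ for black $i$. In all cases
\begin{equation}\label{eq:G}
  G_{ii}(w)=-(-1)^{|\alpha_i|}\frac{\zeta_i(-w)}{\zeta_i(w)}\,,\qquad
  \log G_{ij}(u-z)=b_{ij}(u^{-1}+zu^{-2})+O(u^{-3})\,.
\end{equation}

The \emph{Drinfeld Yangian} $\YDr(\fg)$ has even generators $k_{i,r}$ and generators $x^\pm_{i,r}$ of parity $|\alpha_i|$, where $i\in I$ and $r\geq0$. We require that $x^\pm_{i,0}=x_i^\pm$ and $k_{i,0}=h_i$ satisfy the defining relations of $\fg$, that is, the Chevalley relations and the standard and higher order Serre relations listed in~\cite{z}. With $k_i(u)=1+\sum_{r\geq0}k_{i,r}u^{-r-1}$, the remaining relations are
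\begin{gather}
  [k_{i,r},k_{j,s}]=0\,,\label{eq:D1}\\
  [x^+_{i,r},x^-_{j,s}]=\delta_{ij}k_{i,r+s}\,,\label{eq:D2}\\
  k_i(u)\,x_j^\pm\la p\ra\,k_i(u)^{-1}=x_j^\pm\la G_{ij}(u-z)^{\pm1}p\ra\qquad\text{for }p\in\BC[z]\,,\label{eq:D3}\\
  [x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\}\qquad\text{unless $i=j$ is black}\,,\label{eq:D4}\\
  x_i^\pm\big\la\zeta_i(\pm(z_1-z_2))\,f\big\ra=0\qquad\text{for black $i$ and symmetric }f\in\BC[z_1,z_2]\,.\label{eq:D5}
\end{gather}
Unless $i=j$ is black, \eqref{eq:D3} is equivalent to the familiar relations
\begin{equation}\label{eq:D3'}
  [k_{i,0},x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s}\,,\qquad
  [k_{i,r+1},x^\pm_{j,s}]-[k_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}\{k_{i,r},x^\pm_{j,s}\}\,.
\end{equation}
We put $t_{h_i}=k_{i,1}-\frac12k_{i,0}^2$ and extend linearly. For $\fg=\gl(n|n)$, where the $h_i$ do not span $\fh$, we also adjoin the remaining elements $h$ and $t_h$, subject to the relations of $\fg$ and \eqref{eq:M1}. We filter $\YDr(\fg)$ by $\deg x^\pm_{i,r}=\deg k_{i,r}=r$ and $\deg t_h=1$.

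\subsection{The main theorem}

\begin{Thm}\label{thm:main}
Let $\fg$ be a basic Lie superalgebra with any system of simple roots, $|I|\geq2$. There are isomorphisms of filtered superalgebras
\[
  \YDr(\fg)\simeq\Yfin(\fg)\simeq Y(\fg)\,,
\]
which are the identity on $\fg$ and send $k_{i,1}$ to $J(h_i)-v(h_i)+\frac12h_i^2$. Consequently:

\noindent
(a) $\gr\YDr(\fg)\simeq U(\fa)$, with $x^\pm_{i,r}\mapsto x_i^\pm z^r$ and $k_{i,r}\mapsto h_iz^r$. Thus the ordered monomials in any lifts of a homogeneous basis of $\fa$, with odd elements in powers at most $1$, form a basis of $\YDr(\fg)$.

\noindent
(b) $\YDr(\fg)$ is a Hopf superalgebra in which $\fg$ is primitive and $\Delta(t_h)=\square(t_h)-\sum_{\alpha>0}\alpha(h)\Omega_{-\alpha}$. Up to isomorphism, this Hopf superalgebra does not depend on the system of simple roots.
\end{Thm}

\begin{proof}
By \eqref{eq:D3} and \eqref{eq:G}, we have $[t_{h_i},x^\pm_{j,r}]=\pm b_{ij}x^\pm_{j,r+1}$ in $\YDr(\fg)$. So \eqref{eq:M1}--\eqref{eq:M3} hold there; note that both sides of \eqref{eq:M3} vanish for odd $i=j$. The resulting map $\Yfin(\fg)\to\YDr(\fg)$ is surjective. We construct a left inverse by deriving \eqref{eq:D1}--\eqref{eq:D5} in $\Yfin(\fg)$. Everything else then follows from Theorem~\ref{thm:fin} and formulas \eqref{eq:coproduct} and \eqref{eq:t}.

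Choose $\varpi_i\in\fh$ with $\alpha_j(\varpi_i)=\delta_{ij}$, and let $D_i=\ad t_{\varpi_i}$. In $\Yfin(\fg)$, set
\[
  x^\pm_{i,r}=(\pm D_i)^rx_i^\pm\,,\qquad k_{i,r}=[x^+_{i,r},x_i^-]\,,\qquad k'_{i,r}=[x_i^+,x^-_{i,r}]\,.
\]
These elements have degree $\leq r$. Since the $t_h$ commute, $[t_h,x^\pm_{i,r}]=\pm\alpha_i(h)x^\pm_{i,r+1}$. The map $-\theta$ extends to an anti-automorphism $\omega$ of $\Yfin(\fg)$ fixing all $t_h$. It sends $x^+_{i,r}$ to $x^-_{i,r}$ and $k_{i,r}$ to $k'_{i,r}$.

\medskip\noindent
\underline{Step 1: distinct vertices.}
Let $i\ne j$. Applying $D_i^rD_j^s$ to $[x_i^+,x_j^-]=0$ and to \eqref{eq:M3} gives \eqref{eq:D2} and \eqref{eq:D4}. Applying $\ad x_i^-$ to the $+$ version of \eqref{eq:D4} gives \eqref{eq:D3'}, hence \eqref{eq:D3}, for the sign $+$. By $\omega$, relation \eqref{eq:D3} holds for the sign $-$ with $k'_i(u)$ in place of $k_i(u)$.

\medskip\noindent
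\underline{Step 2: relation \eqref{eq:D2} for $i=j$.}
Define a linear map on $\BC[z_1,z_2]$ by $\ell_i(z_1^rz_2^s)=[x^+_{i,r},x^-_{i,s}]$. We show by induction on $d$ that $\ell_i(z_1^rz_2^s)=k_{i,r+s}$ for $r+s\leq d$ and all $i$. For $d=1$ this is \eqref{eq:M2}.

Let $d\geq2$ and put $c_i=D_ik_{i,d-1}$. By the induction hypothesis, $\ell_i((z_1-z_2)f)$ vanishes if $\deg f<d-1$, and equals $f(1,1)c_i$ if $f$ is homogeneous of degree $d-1$. So we must show that $c_i=0$. For $d=2$ this follows from \eqref{eq:M1} and \eqref{eq:M2}.

Let $d\geq3$ and $j\sim i$. We have $k_j(u)\equiv k_j'(u)$ modulo $u^{-d-1}$. So Step 1 gives, modulo $u^{-d-1}$,
\begin{equation}\label{eq:kk}
  k_j(u)k_{i,q}k_j(u)^{-1}\equiv\ell_i\Big(z_1^q\,\frac{G_{ji}(u-z_1)}{G_{ji}(u-z_2)}\Big)
  =k_{i,q}+\ell_i\Big(\frac{b_{ij}(z_1-z_2)z_1^q}{(u-z_1-b_{ij}/2)(u-z_2+b_{ij}/2)}\Big)\,.
\end{equation}
If $p,q\geq1$ and $p+q=d$, the last term is $b_{ij}\,p\,c_i\,u^{-p-1}+O(u^{-p-2})$. Hence $[k_{j,p},k_{i,q}]=b_{ij}\,p\,c_i$. Exchanging the roles of $i$ and $j$, we get $pc_i+qc_j=0$. The cases $(p,q)=(1,d-1)$ and $(d-1,1)$ now give $c_i=0$.

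This proves \eqref{eq:D2}. In particular $k'_{i,r}=k_{i,r}$, and these elements commute with all $t_h$. So \eqref{eq:D3} holds for $i\ne j$, and $\omega$ reduces the remaining cases of \eqref{eq:D3}--\eqref{eq:D5} to the sign $+$.

\medskip\noindent
\underline{Step 3: the lowest quadratic relation.}
We claim that
\begin{equation}\label{eq:lowest}
  x_i^+\la\zeta_i(z_1-z_2)\ra=0\,.
\end{equation}
For gray $i$ this is $(x_i^+)^2=0$, and for white $i$ it is \eqref{eq:M3}. Let $i$ be black and $j\sim i$. Abbreviate $x_r=x^+_{i,r}$, $x=x_0$, $y_r=x^+_{j,r}$, $y=y_0$, $h=h_i$ and $b=b_{ii}=-b_{ij}$.

The Serre relation of (F3) reads $[x^2,[x,y]]=0$. Applying $\ad x^-_{i,1}$ gives
\[
  \big[[k_{i,1},x],[x,y]\big]+\big[x^2,[k_{i,1},y]\big]=0\,.
\]
As $k_{i,1}=t_{h}+\frac12h^2$, we have $[k_{i,1},x]=b(x_1+xh+\frac b2x)$ and $[k_{i,1},y]=b(-y_1-yh+\frac b2y)$. Moreover, $[xh,[x,y]]=[x^2,y]h$ and $[x^2,yh]=[x^2,y]h-2byx^2$. Substituting, we obtain
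\[
  [x^2,y_1]-[x_1,[x,y]]=b(x^2y+yx^2)\,.
\]
Apply $\ad x^-_{j,p}$, which replaces $y_r$ by $k_{j,r+p}$ up to a common sign. Multiply by $u^{-p-1}$ and sum over $p\geq0$. Since $[x^2,h_j]=2bx^2$, the result is
\[
  u[x^2,k_j(u)]-[x_1,[x,k_j(u)]]-b\{x^2,k_j(u)\}=0\,.
\]
Now move $k_j(u)$ to the right using \eqref{eq:D3}. Put $\delta_a=u-z_a+b/2$ and $G_a=G_{ji}(u-z_a)=1-b/\delta_a$. We get $x_i^+\la F\ra=0$, where
\[
  F=u(1-G_1G_2)-z_1(1-G_2)-z_2(1-G_1)G_2-b(1+G_1G_2)=\frac{b\,(z_1-z_2-b)(z_1-z_2+b/2)}{\delta_1\delta_2}\,.
\]
The coefficient of $u^{-2}$ is \eqref{eq:lowest}.

\medskip\noindent
\underline{Step 4: relations \eqref{eq:D4} and \eqref{eq:D5} for $i=j$.}
Take $j\sim i$. Conjugation by $k_j(u)$ shows that the space $\{f\in\BC[z_1,z_2]\mid x_i^+\la f\ra=0\}$ is stable under multiplication by the coefficients of $G_{ji}(u-z_1)G_{ji}(u-z_2)$. The $u^{-p-1}$-coefficient of the logarithm of this series is $b_{ij}(z_1^p+z_2^p)$ plus lower power sums. So these coefficients generate all symmetric polynomials, and \eqref{eq:lowest} gives $x_i^+\la\zeta_i(z_1-z_2)f\ra=0$ for all symmetric $f$.

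For black $i$ this is \eqref{eq:D5}. For white $i$, the choice $f=z_1^rz_2^s+z_1^sz_2^r$ gives \eqref{eq:D4}. For gray $i$, it gives $[x^+_{i,r},x^+_{i,s}]=0$, which implies \eqref{eq:D4}.

\medskip\noindent
\underline{Step 5: relations \eqref{eq:D3} for $i=j$, and \eqref{eq:D1}.}
Consider
\[
  E(u)=k_i(u)\,x_i^+\la\zeta_i(u-z)\ra+(-1)^{|\alpha_i|}x_i^+\la\zeta_i(z-u)\ra\,k_i(u)\,.
\]
Applying $\ad x^-_{i,p}$ to \eqref{eq:lowest} shows that the coefficient of $u^{-p-1}$ in $E(u)$ vanishes for every $p\geq0$. On the other hand, $k_i(u)\equiv\exp(h_iu^{-1}+t_{h_i}u^{-2})$ modulo $u^{-3}$. So \eqref{eq:D3} holds modulo $u^{-3}$ by \eqref{eq:G}. As $\deg\zeta_i\leq2$, this gives $E(u)=O(u^{-1})$. Therefore $E(u)=0$. Applying powers of $D_i$ and using \eqref{eq:G}, we obtain \eqref{eq:D3}.

Finally, the first congruence in \eqref{eq:kk} is now an equality for all $i,j$. By Step 2, $\ell_i(f)$ depends only on the restriction of $f$ to $z_1=z_2$. Hence $k_j(u)$ commutes with $k_{i,q}$, which is \eqref{eq:D1}.
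\end{proof}

\subsection{The orthosymplectic case}\label{ssec:osp}

Let $Y^{\mathrm{FT}}(\fosp(V))$ be the algebra defined in~\cite[\S6.2]{ft}. Its relations are those of $\YDr(\fosp(V))$, together with two additional families when the diagram has a black vertex and rank at least two.

To see this, only the relations at a black vertex need translating. There $b_{ii}=-1$, and the generating series of~\cite{ft} are $x_i^\pm(v)=x_i^\pm\la(v-z)^{-1}\ra$. The formula for $[k_i(u),x_i^\pm(v)]$ in~\cite{ft} is \eqref{eq:D3}, because
\[
  G_{ii}(w)=1-\frac{1}{3(w-1/2)}-\frac{2}{3(w+1)}\,.
\]
In the formula for $[x_i^\pm(u),x_i^\pm(v)]$, the left side minus the right side is
\[
  -x_i^\pm\Big\la\frac{\zeta_i(\pm(z_1-z_2))}{(u-z_1)(u-z_2)(v-z_1)(v-z_2)}\Big\ra\,.
\]
The coefficients of the inverse of this denominator span the symmetric polynomials, so we recover \eqref{eq:D5}.

We use one result of~\cite[\S6.2]{ft}: the Gauss decomposition gives a filtered homomorphism
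\[
  \Upsilon\colon Y^{\mathrm{FT}}(\fosp(V))\to\Yrtt(\fosp(V))\,,
\]
under which the symbol of $x^\pm_{i,r}$ is $z^r$ times a simple root vector (positive or negative). We do not use its injectivity.

\begin{Cor}\label{cor:ft}
Let $N,m\geq1$ and $(N,m)\ne(1,1)$. For every parity sequence, $\Upsilon$ induces an isomorphism $\Yfin(\fosp(V))\simeq\Yrtt(\fosp(V))$. Thus all relations of~\cite[\S6.2]{ft}, including the additional ones, follow from the relations of $\fosp(V)$ and \eqref{eq:M1}--\eqref{eq:M3}.
\end{Cor}

\begin{proof}
Consider the composition $\Yfin\simeq\YDr\twoheadrightarrow Y^{\mathrm{FT}}\to\Yrtt$. On associated graded algebras, it comes from a graded endomorphism of $\fg[z]$ whose image contains a generating set. The graded components are finite-dimensional, so this endomorphism is bijective. Hence the composition is an isomorphism, and so is the quotient map $\YDr\to Y^{\mathrm{FT}}$.
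\end{proof}

\appendix
\section{The case of $\fosp(1|2)$}\label{sec:app}

Here there is a single black vertex, with $b_{11}=-1$; we drop its index. Let $\YDr$ be defined by \eqref{eq:D1}--\eqref{eq:D5}. By Subsection~\ref{ssec:osp}, this is the algebra $Y^{\mathrm{FT}}(\fosp(1|2))$. Put
\[
  C^\pm=[x_1^\pm,(x_0^\pm)^2]\pm2(x_0^\pm)^3\,.
\]
These elements lie in $\ker\Upsilon$: their vanishing is the $v^{-2}$-coefficient of the cubic relations for the currents $e_{12}(v)$, $f_{21}(v)$ proved in~\cite[\S5.1.4]{ft}. Cubic relations also appear in~\cite{acfr,mr}, but they are not among the defining relations of~\cite[\S6.2]{ft}. We show that they cannot be omitted, and that these two suffice.

\begin{Prop}\label{prop:osp12}
(a) We have $C^-\ne0$ in $\YDr$. In particular, $\Upsilon$ is not injective.

\noindent
(b) The map $\Upsilon$ induces an isomorphism $\YDr/(C^+,C^-)\simeq\Yrtt(\fosp(1|2))$.
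\end{Prop}

\begin{proof}
(a) Let $\mathcal F=\bigoplus_n\BC[z_1,\dots,z_n]$ be the free algebra on the $x_r^-$. Let $x_r^-$ act on it by left multiplication, and $k(u)$ by multiplication by $\prod_aG(u-z_a)^{-1}$. Define the action of $x_r^+$ recursively by $x_r^+\cdot1=0$ and \eqref{eq:D2}. Then \eqref{eq:D1} and the $-$ version of \eqref{eq:D3} hold. The difference of the two sides of the $+$ version kills $1$ and supercommutes with all $x_s^-$, so it is zero.

Let $Q_f^\pm$ denote the left side of \eqref{eq:D5}. By \eqref{eq:D2}, the operator $[x_p^-,Q_f^+]$ is the coefficient of $u^{-p-1}$ in
\[
  k(u)\,x^+\la\zeta(u-z)f(u,z)\ra-x^+\la\zeta(z-u)f(z,u)\ra\,k(u)\,.
\]
This vanishes by \eqref{eq:D3}. In the same way $[x_p^+,Q_f^-]=0$. It follows that $Q_f^+$ acts by zero, and that the two-sided ideal $\mathcal I\subset\mathcal F$ generated by the $Q_f^-$ is stable under all generators. Thus $\mathcal F/\mathcal I$ is a $\YDr$-module.

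Every element of $\mathcal I\cap\BC[z_1,z_2,z_3]$ vanishes where $z_1-z_2=z_2-z_3=-\frac12$, because $\zeta(\frac12)=0$. But $C^-\cdot1=z_1-z_3-2$ takes the value $-3$ there.

(b) In the associated graded algebra of the quotient, the $k_r$ commute, $[x_r^+,x_s^-]=k_{r+s}$ and $[k_r,x_s^\pm]=\mp x^\pm_{r+s}$. Fix a sign and omit it. The leading terms of \eqref{eq:D5} say that $[x_r,x_s]=y_{r+s}$ depends only on $r+s$. The relation $C=0$ gives $[x_1,y_0]=0$.

Fix $d\geq1$ and put $c_a=[x_a,y_{d-a}]$. The Jacobi identity gives $c_a+c_{a'}+c_{a''}=0$ whenever $a+a'+a''=d$. Hence $c_a=(3a-d)c$ for some element $c$. Applying $\ad k_{d-1}$ to $[x_1,y_0]=0$ gives $c_d+2c_1=0$, that is, $6c=0$. So all $[x_r,y_s]$ vanish, and the Lie superalgebra generated by our symbols is spanned by $k_r$, $x_r^\pm$, $y_r^\pm$. It maps onto $\fosp(1|2)[z]$ under $\gr\Upsilon$, hence isomorphically. Therefore $\gr\Upsilon$ is bijective on the quotient, and so is $\Upsilon$.
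\end{proof}

\end{document}
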